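\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\vac}{v_\emptyset}
\newcommand{\LV}{\Lambda^{\frac\infty2}V}

\title[Operator formulae for the cap and tube]
{A short proof of the operator formulae for Gromov--Witten invariants of the cap and tube}
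\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Urundolil Kumaran and Wu used Johnson's formula for orbifold lines to derive operator formulae for the Gromov--Witten theory of $\PP^1$ relative to one or two points. They treated the equivariant theory, recovering a formula of Okounkov and Pandharipande, and the stationary theory with negative contact orders. We give a short proof of all these formulae. Two commutator arguments replace the expansion in interaction diagrams and the WDVV computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Relative Gromov--Witten (GW) invariants are virtual counts of curves with prescribed contact along a divisor. For one-dimensional targets, two basic geometries are the \emph{cap} $(\PP^1,0)$ and the \emph{tube} $(\PP^1,0\cup\infty)$. Okounkov and Pandharipande wrote the stationary theory of the tube \cite{OP1} and the equivariant theory of the cap \cite{OP3} as vacuum expectations on the infinite wedge space. They obtained the second formula by localization and an inductive evaluation of rubber integrals.

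Relative invariants are also the constant terms, in $r$, of invariants of $r$-th root stacks \cite{ACW,TY}, and this description extends to negative contact orders \cite{FWY,FWY2}. Urundolil Kumaran and Wu \cite{UW} combined it with Johnson's operator formula for orbifold lines \cite{J}. They reproved the equivariant formula for the cap, gave its analogue for the tube, and found stationary formulae for both targets with negative contact. Their proofs expand products of Johnson's operators as sums over forests, called interaction diagrams \cite[Appendix A]{UW}. For negative contact the expansion leaves unknown coefficients. These are matched with a family of genus zero invariants, which is computed separately from the WDVV equation \cite[Appendix B]{UW}.

We prove the same four formulae from the same starting point, with no diagrams and no WDVV equation. Two observations do the work.
\begin{enumerate}[(1)]
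\item The substitution $\cE_p(rz)\mapsto\cE_{pr}(z)$ respects the commutation relations. Hence connected expectations in a state of energy less than $r$ are explicit multiples of connected vacuum expectations for $r=1$ (Lemma \ref{lem:scale}).
\item The operators attached to negative contact orders commute with $L_0+\alpha_r$. This gives their commutators with the bosons $\alpha_k$ (Lemma \ref{lem:ad}), and those commutators determine the answer.
\end{enumerate}

The plan of taking $r$ large in Johnson's formula belongs to \cite{UW}. So do the reductions in Lemma \ref{lem:easy}, the comparison with Hodge integrals and the count of powers of $r$ in Proposition \ref{prop:eq}, and a parity count like the one in Lemma \ref{lem:ad}. All of these steps are proved again below. Computing connected expectations by moving operators to the vacuum goes back to \cite[Section 3]{OP1}. The operator $L_0+\alpha_r$ is familiar from work on dressing operators \cite{OOP,T}. The use of the Heisenberg action to identify an operator is standard; see \cite{KR}.

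\subsection{Basic setup}

\subsubsection{Invariants}
Let $\C^*$ act on $\PP^1$ with tangent weight $t$ at $0$. Let $\boldsymbol0,\boldsymbol\infty$ be the equivariant classes of the fixed points, and let $\omega$ be the ordinary point class. Contact orders in degree $d$ are ordered tuples of nonzero integers with sum $d$. Those over $0$ are written on the left of a bracket, and those over $\infty$ on the right. A bullet means that domains may be disconnected. Brackets are summed over all genera. This loses nothing, since the dimension constraint recovers the genus from the power of $t$.

For $\vec\mu$ with positive entries, $z=(z_1,\dots,z_n)$ and $w=(w_1,\dots,w_m)$, put
\[
G^+(\vec\mu|z,w)=\sum_{k_i,l_j\ge0}\prod_i z_i^{k_i+1}\prod_j w_j^{l_j+1}
\Big\langle\vec\mu\,\Big|\prod_i\tau_{k_i}(\boldsymbol0)\prod_j\tau_{l_j}(\boldsymbol\infty)\Big\rangle^{\bullet,\C^*}.
\]
The series $G(\vec\mu|z,w)$ also includes the usual unstable components. That is, we sum over all ways of splitting off singletons and pairs of $z$-variables, with weights
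\begin{equation}\label{eq:unst}
\frac1{z_i},\qquad \frac{tz_iz_j}{z_i+z_j}\quad(\text{expanded in $z_i/z_j$ for $i<j$}),
\end{equation}
do the same with $(w,-t)$ in place of $(z,t)$, and apply $G^+$ to the remaining variables. The series $G(\vec\mu|z,w|\vec\nu)$ of the tube is defined in the same way.

\subsubsection{Operators}
Put $\varsigma(z)=e^{z/2}-e^{-z/2}$, $\cS(z)=\varsigma(z)/z$ and $(1+x)_p=\Gamma(1+x+p)/\Gamma(1+x)$. We write $X[k]$ for the coefficient of $z^{k+1}$ in $X(z)$. A star denotes the adjoint followed by $t\mapsto-t$. The standard operators
\[
\cE_j(z)=\delta_{j,0}\,z^{-1}+\alpha_j+L_jz+\cdots\qquad(j\in\Z)
\]
are recalled in Section \ref{sec:wedge}. From them we form
\[
\cA(x,y)=\cS(y)^x\sum_{p\in\Z}\frac{\varsigma(y)^p}{(1+x)_p}\,\cE_p(y),\qquad \bA(z)=\cA(tz,z).
\]
Let $\vec b=(b_1,\dots,b_n)$ be a tuple of negative integers. For a set $Q$ of indices write $z_Q=\sum_{i\in Q}z_i$ and $b_Q=\sum_{i\in Q}b_i$. Define
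\begin{align}
E(z,t)&=\sum_P\prod_{Q\in P}t^{|Q|-1}\Big(\prod_{i\in Q}z_i\Big)z_Q^{|Q|-2}\,\cE_0(z_Q),\label{eq:E}\\
\cN_{\vec b}&=\sum_P\prod_{Q\in P}(|Q|-1)!\Big(\prod_{i\in Q,\ i\ne\min Q}b_i\Big)L_{b_Q}.\label{eq:N}
\end{align}
Here $P$ runs over the set partitions of $\{1,\dots,n\}$, and $\min Q$ increases from left to right in each product. The operator $\cN_{\vec b}$ is written $\sum_PN_{\vec b_P}\cE_{\vec b_P}[0]$ in \cite{UW}.

\subsection{Main results}
(I) The first result is equivariant, and all contact orders are positive.

\begin{thm}\label{thm:I}
We have
\begin{align}
G(\vec\mu|z,w)&=\Big\langle\prod_i\frac{\alpha_{\mu_i}}{\mu_i}\,E(z,t)\,e^{\alpha_{-1}}\prod_j\bA^*(w_j)\Big\rangle,\label{eq:Icap}\\
G(\vec\mu|z,w|\vec\nu)&=\Big\langle\prod_i\frac{\alpha_{\mu_i}}{\mu_i}\,E(z,t)\,E(w,-t)\prod_j\frac{\alpha_{-\nu_j}}{\nu_j}\Big\rangle.\label{eq:Itube}
\end{align}
\end{thm}

(II) The second result is non-equivariant and allows negative contact.

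\begin{thm}\label{thm:II}
Let $(\vec a,\vec b)$ and $(\vec a',\vec b')$ be tuples with sum $d>0$, where $a_i,a_i'>0$ and $b_j,b_j'<0$. Then
\begin{align}
\Big\langle\vec a,\vec b\,\Big|\prod_i\tau_{k_i}(\omega)\Big\rangle^\bullet
&=\Big\langle\prod_i\frac{\alpha_{a_i}}{a_i}\,\cN_{\vec b}\,\prod_i\cE_0[k_i]\,\frac{\alpha_{-1}^d}{d!}\Big\rangle,\label{eq:IIcap}\\
\Big\langle\vec a,\vec b\,\Big|\prod_i\tau_{k_i}(\omega)\,\Big|\,\vec a',\vec b'\Big\rangle^\bullet
&=\Big\langle\prod_i\frac{\alpha_{a_i}}{a_i}\,\cN_{\vec b}\,\prod_i\cE_0[k_i]\;\cN_{\vec b'}^*\prod_i\frac{\alpha_{-a_i'}}{a_i'}\Big\rangle.\label{eq:IItube}
\end{align}
\end{thm}

\begin{rmk}
These four formulae are Theorems 1.3, 1.6, 1.7 and 1.8 of \cite{UW}, where $\alpha_{-\nu_j}$ is printed without the minus sign. Up to exchanging $0$ and $\infty$ and ordering the relative markings, \eqref{eq:Icap} is \cite[Proposition 3.2]{OP3}.
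\end{rmk}

\subsection{Organization of the paper}
Sections \ref{sec:rel} and \ref{sec:wedge} state the results that we quote. All of them predate \cite{UW}. Section \ref{sec:proof} contains the proofs, and Section \ref{sec:ex} gives an example.

\section{Relative GW-theory from orbifold GW-theory}\label{sec:rel}

Let $\cC_{r,s}$ be $\PP^1$ with an $r$-th root taken at $0$ and an $s$-th root taken at $\infty$. For $|c|<r$ define an equivariant Chen--Ruan class
\[
\phi_c=\begin{cases}
\text{the unit of the sector of age $c/r$ over $0$},&c>0,\\
\text{the pullback of $\boldsymbol0$},&c=0,\\
\text{$r$ times the unit of the sector of age $(r+c)/r$ over $0$},&c<0.
\end{cases}
\]
Define $\phi_c'$ for $|c|<s$ in the same way over $\infty$. Descendants are taken with the cotangent lines of the coarse domain curve.

\begin{thm}[\cite{TY,FWY2}]\label{thm:limit}
For large $r$ and $s$, the degree $d$ invariant
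\[
\Big\langle\prod_i\tau_0(\phi_{\mu_i})\prod_i\tau_{k_i}(\phi_0)\prod_j\tau_{l_j}(\phi_0')\prod_j\tau_0(\phi'_{\nu_j})\Big\rangle_d^{\bullet,\,\cC_{r,s}}
\]
is a polynomial in $r$ and $s$. Its constant term is the tube invariant
\[
\Big\langle\vec\mu\,\Big|\prod_i\tau_{k_i}(\boldsymbol0)\prod_j\tau_{l_j}(\boldsymbol\infty)\,\Big|\,\vec\nu\Big\rangle^{\bullet,\C^*}.
\]
The same holds for the cap, with $s=1$ and $\vec\nu$ omitted.
\end{thm}

This is the form of the comparison from which \cite{UW} also starts. When some contact orders are negative, the constant term serves as the definition of the relative invariant. Non-equivariant invariants are obtained by setting $t=0$.

\section{Orbifold GW-invariants on the infinite wedge}\label{sec:wedge}

Let $\LV$ be the infinite wedge space, with the normally ordered action of the matrix units $E_{ij}$ \cite[Section 2]{OP1}. Set
\[
\cE_j(z)=\sum_{k\in\Z+\frac12}e^{z(k-j/2)}E_{k-j,k}+\frac{\delta_{j,0}}{\varsigma(z)}.
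\]
We use the following standard facts.
\begin{enumerate}[label=(W\arabic*)]
\item The charge zero subspace $\cF$ has an orthonormal basis $v_\lambda$ indexed by partitions, and the energy operator acts by $Hv_\lambda=|\lambda|v_\lambda$. The space $\cF$ is also spanned by the vectors $\alpha_{-\lambda_1}\cdots\alpha_{-\lambda_l}\vac$. The charge $\alpha_0$ vanishes on $\cF$, but no $\alpha_j$ vanishes on all of $\LV$.
\item The operator $\cE_j(z)$ preserves $\cF$, has adjoint $\cE_{-j}(z)$, and lowers energy by $j$. We say that it has \emph{index} $j$. If $v\in\cF$ has energy $d$, then operators of index $>d$ kill the vector $|v\rangle$, and operators of index $<-d$ kill the covector $\langle v|$.
\item We have $\cE_0(z)v_\lambda=e_\lambda(z)v_\lambda$, where $e_\lambda(z)=z^{-1}+O(z)$ and $e_\emptyset(z)=1/\varsigma(z)$.
\item On all of $\LV$,
\begin{equation}\label{eq:comm}
[\cE_j(z),\cE_k(w)]=\varsigma(jw-kz)\,\cE_{j+k}(z+w).
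\end{equation}
\end{enumerate}
Three special cases of \eqref{eq:comm} are
\begin{equation}\label{eq:special}
[L_0,\cE_j(z)]=-j\cE_j(z),\qquad[\alpha_r,\cE_j(z)]=\varsigma(rz)\cE_{j+r}(z),\qquad[\alpha_j,L_k]=j\alpha_{j+k}.
\end{equation}
We write $\langle X\rangle=\langle\vac|X|\vac\rangle$, and $\Pi_d$ for the projection of $\cF$ onto energy $d$.

For $|c|<r$ put $\xi=(c+tz)/r$ and
\begin{equation}\label{eq:A}
\sA_c(z)=\eta_c\sum_{p\in\Z}\frac{z^p\,\cS(rz)^{p+\xi}}{(1+\xi)_p}\,\cE_{pr+c}(z),\qquad
\eta_c=\begin{cases}z/(c+tz),&c>0,\\1,&c\le0.\end{cases}
\end{equation}
Each coefficient $\sA_c[k]$ is a series of operators with index bounded above, and its terms are polynomial in $t$. Products of such series are computed index by index, by finite sums. We define $\sA_c^*$ using $s$ in place of $r$. For $s=1$ we have $\sA_0^*=\bA^*$.

\begin{thm}[Johnson \cite{J}]\label{thm:J}
For $k_i,l_j\ge0$, and for any order of the factors in each product,
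\[
\Big\langle\prod_i\tau_{k_i}(\phi_{c_i})\prod_j\tau_{l_j}(\phi'_{c_j'})\Big\rangle_d^{\bullet,\,\cC_{r,s}}
=\Big\langle\prod_i\sA_{c_i}[k_i]\;e^{\alpha_r/r}\,\Pi_d\,e^{\alpha_{-s}/s}\prod_j\sA^*_{c_j'}[l_j]\Big\rangle.
\]
\end{thm}

\begin{rmk}
To compare with the normalization in \cite{J,UW}, set the genus variable to $1$. Johnson's operators are then $\bA_{a/r}=t^{-H/r}\sA_a\,t^{H/r}$ for $0\le a<r$. Since $t\alpha_r=t^{-H/r}\alpha_r\,t^{H/r}$, this conjugation and its analogue at $\infty$ remove the explicit powers of $t$ from his formula. For $c<0$ we have $\sA_c=r\sA_{r+c}$, because $(1+\xi)(2+\xi)_{p-1}=(1+\xi)_p$. This matches the factor $r$ in $\phi_c$. The freedom of ordering is Lemma V.4 of the thesis version of \cite{J}.
\end{rmk}

Let $\varphi(X)=\langle v'|X|v\rangle$, where $\langle v'|v\rangle=1$. The \emph{connected expectations} $\varphi^\circ$ are defined recursively by
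\begin{equation}\label{eq:conn}
\varphi(X_1\cdots X_n)=\sum_P\prod_{Q\in P}\varphi^\circ\big((X_i)_{i\in Q}\big),
\end{equation}
where each block $Q$ is listed in increasing order. They are multilinear. For $v=v'=\vac$ we write $\langle X_1,\dots,X_n\rangle^\circ$.

\begin{thm}[{\cite[Theorems 1 and 2]{OP2}}]\label{thm:OP}
The coefficients of $\cA(x,ux)$, as a series in $x$, have scalar commutators. Moreover,
\begin{equation}\label{eq:hodge}
\big\langle\cA(x_1,ux_1),\dots,\cA(x_n,ux_n)\big\rangle^\circ=\sum_{g\ge0}u^{2g-2+n}\,\sH_g(x_1,\dots,x_n),
\end{equation}
where $\sH_0=x_1\cdots x_n(x_1+\dots+x_n)^{n-3}$, expanded in $x_1/x_2$ if $n=2$, and
\[
\sH_g=x_1\cdots x_n\int_{\overline{\mathcal M}_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_i(1-x_i\psi_i)}\qquad(g\ge1).
\]
\end{thm}

Apart from its unstable terms, \eqref{eq:hodge} is just the case $r=s=1$, $d=0$ of Theorem \ref{thm:J}.

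\section{Operator formulae for the cap and tube}\label{sec:proof}

\subsection{First reductions for large $r$}

\begin{lem}\label{lem:easy}\leavevmode
\begin{enumerate}[(a)]
\item If $r>d$, then $e^{\alpha_r/r}\Pi_d=\Pi_d$.
\item If $a_i>0$ and $r>\sum_ia_i$, then $\langle\vac|\prod_i\sA_{a_i}[0]=\langle\vac|\prod_i(\alpha_{a_i}/a_i)$.
\item If $r>d$ and $t=0$, then $\sA_0(z)\Pi_d=\cE_0(z)\Pi_d$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (W2). For $a>0$, the operator $\sA_a[0]$ is $\alpha_a/a$ plus terms of index at most $a-r$. Applying (W2) from left to right gives (b). In (c) we have $\xi=0$, so the terms of \eqref{eq:A} with $p<0$ vanish. Those with $p>0$ kill $\Pi_d$.
\end{proof}

\subsection{Equivariant invariants}
In this subsection $\zeta=z_1+\dots+z_n$.

\begin{lem}\label{lem:scale}
Let $|\lambda|=d<r$, and let $v'$ be a vector of energy $d$ with $\langle v'|v_\lambda\rangle=1$. Put $\varphi(X)=\langle v'|X|v_\lambda\rangle$. For all integers $p_1,\dots,p_n$,
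\[
\varphi^\circ\big(\cE_{p_1r}(z_1),\dots,\cE_{p_nr}(z_n)\big)
=\varsigma(r\zeta)\,e_\lambda(\zeta)\,\big\langle\cE_{p_1}(rz_1),\dots,\cE_{p_n}(rz_n)\big\rangle^\circ.
\]
\end{lem}

\begin{proof}
Connected expectations obey two rules:
\begin{enumerate}[(i)]
\item $\varphi^\circ(\dots,X,Y,\dots)-\varphi^\circ(\dots,Y,X,\dots)=\varphi^\circ(\dots,[X,Y],\dots)$;
\item for $n\ge2$, $\varphi^\circ(X_1,\dots,X_n)=0$ if $X_n$ acts on $|v_\lambda\rangle$, or $X_1$ acts on $\langle v'|$, by a scalar.
\end{enumerate}
Both follow from \eqref{eq:conn} by induction on $n$. For (i), the partitions separating $X$ from $Y$ cancel. For (ii), the partitions in which the given operator stands alone already sum to the left side of \eqref{eq:conn}. The same rules hold for the vacuum.

We prove the lemma by induction on $n$. For $n=1$ both sides equal $\delta_{p_1,0}\,e_\lambda(z_1)$. Let $n\ge2$. If $p_n\ge0$, both sides vanish by (ii), (W2) and (W3). If $p_n<0$, use (i) on both sides to move the last entry to the front, where it gives zero by (ii) and (W2). Passing the $i$-th entry leaves a term with $n-1$ entries, which contains
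\begin{align*}
[\cE_{p_ir}(z_i),\cE_{p_nr}(z_n)]&=\varsigma(rp_iz_n-rp_nz_i)\,\cE_{(p_i+p_n)r}(z_i+z_n)&&\text{on the left},\\
[\cE_{p_i}(rz_i),\cE_{p_n}(rz_n)]&=\varsigma(rp_iz_n-rp_nz_i)\,\cE_{p_i+p_n}(rz_i+rz_n)&&\text{on the right}.
\end{align*}
The scalar factors agree and $\zeta$ is unchanged, so the induction hypothesis applies.
\end{proof}

\begin{prop}\label{prop:eq}
For $r>d$, every coefficient of $\Pi_d\,\sA_0(z_1)\cdots\sA_0(z_n)\,\Pi_d$ is a polynomial in $r$. The constant term in $r$ of this series is $E(z,t)\Pi_d$.
\end{prop}

\begin{proof}
The coefficient of $\cE_{pr}(z)$ in $\sA_0(z)$ is $r^{-p}$ times the coefficient of $\cE_p(rz)$ in $\cA(tz/r,rz)$. Both sides of Lemma \ref{lem:scale} vanish unless $\sum p_i=0$, and then the factors $r^{-p_i}$ cancel. Multiply the lemma by these coefficients and sum over the $p_i$. Each monomial in $z$ receives finitely many contributions. By \eqref{eq:hodge} with $x_i=tz_i/r$ and $u=r^2/t$, we obtain
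\[
\varphi^\circ\big(\sA_0(z_1),\dots,\sA_0(z_n)\big)
=e_\lambda(\zeta)\sum_{g\ge0}\varsigma(r\zeta)\Big(\frac{r^2}t\Big)^{2g-2+n}\sH_g\Big(\frac{tz_1}r,\dots,\frac{tz_n}r\Big).
\]
Since $\dim\overline{\mathcal M}_{g,n}=3g-3+n$, the terms of $\sH_g$ have degrees between $2g-3+2n$ and $3g-3+2n$. By the lower bound, only finitely many $g$ contribute to a given monomial. By the upper bound, every power of $r$ in the $g$-th summand has exponent at least
\[
1+2(2g-2+n)-(3g-3+2n)=g.
\]
So the coefficients are polynomials in $r$, and only $g=0$ contributes to the constant term. That term is
\[
t^{n-1}z_1\cdots z_n\,\zeta^{n-2}e_\lambda(\zeta).
\]
By \eqref{eq:conn} and \eqref{eq:E}, the constant term of $\varphi(\sA_0(z_1)\cdots\sA_0(z_n))$ is therefore $\varphi(E(z,t))$. For each $\lambda$, the permitted vectors $v'$ span the space of energy $d$. The proposition follows.
\end{proof}

\subsubsection{Cap case}
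\begin{proof}[Proof of \eqref{eq:Icap}]
Take $s=1$ and $r>d$. By Theorem \ref{thm:J} and Lemma \ref{lem:easy}(a),(b), the orbifold invariant in Theorem \ref{thm:limit} is the coefficient of $\prod z_i^{k_i+1}\prod w_j^{l_j+1}$ in
\[
\Big\langle\prod_i\frac{\alpha_{\mu_i}}{\mu_i}\;\Pi_d\prod_i\sA_0(z_i)\;\Pi_d\;e^{\alpha_{-1}}\prod_j\bA^*(w_j)\Big\rangle.
\]
We could insert the first $\Pi_d$ because the covector to its left has energy $d$. By Proposition \ref{prop:eq}, the constant term in $r$ is the right side of \eqref{eq:Icap}. Thus the two sides of \eqref{eq:Icap} have the same \emph{positive part}, meaning the part in which every variable has a positive exponent. This proves the formula for all actual invariants.

For the unstable terms, it suffices to check that $E(z,t)$ and $\langle\vac|\prod_i\bA(z_i)$ arise from their positive parts by splitting off the factors \eqref{eq:unst}. For $E$ this follows from \eqref{eq:E} and (W3). For the covector, write $\bA=\bA^++\bA^-$, where $\bA^+$ is the positive part. Move each $\bA^-$ to the vacuum, starting with the leftmost. There we have $\langle\vac|\bA^-(z)=z^{-1}\langle\vac|$. By Theorem \ref{thm:OP}, each commutator met on the way is the scalar
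\[
[\bA^+(z_i),\bA^-(z_j)]=\langle\bA^+(z_i),\bA^-(z_j)\rangle^\circ=\frac{tz_iz_j}{z_i+z_j}.\qedhere
\]
\end{proof}

\subsubsection{Tube case}
\begin{proof}[Proof of \eqref{eq:Itube}]
Take $r,s>d$, and apply Lemma \ref{lem:easy}(a),(b) at both ends. The orbifold invariants are the coefficients of the positive part of
\[
\Big\langle\prod_i\frac{\alpha_{\mu_i}}{\mu_i}\;\Pi_d\prod_i\sA_0(z_i)\;\Pi_d\prod_j\sA_0^*(w_j)\;\Pi_d\prod_j\frac{\alpha_{-\nu_j}}{\nu_j}\Big\rangle.
\]
By Proposition \ref{prop:eq} and its adjoint, the constant term in $r$ and $s$ is the right side of \eqref{eq:Itube}. The unstable terms agree by the check just made for $E$.
\end{proof}

\subsection{Invariants with negative contact}
From now on $t=0$. For $-r<b<0$ put $B_b=\sA_b[0]$. By \eqref{eq:A},
\begin{equation}\label{eq:B}
B_b=\frac r{r+b}\,\alpha_{r+b}+L_b+(\text{terms of index}\le b-r).
\end{equation}
The coefficient $f_p$ of $\cE_{pr+b}(z)$ in $\sA_b(z)$ satisfies $(pr+b)f_p=\varsigma(rz)f_{p-1}$. By \eqref{eq:special}, this says that $\sA_b(z)$ commutes with $D=L_0+\alpha_r$. In particular,
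\begin{equation}\label{eq:D}
[D,B_b]=0.
\end{equation}
Because of this identity, we never need the values of the omitted terms in \eqref{eq:B}. The next two lemmas are identities on all of $\LV$.

\begin{lem}\label{lem:ad}
Let $k\ne0$, let $b_1,\dots,b_n<0$, and put $j=k+\sum_ib_i$. If $r>|k|+\sum_i|b_i|$, then
\[
[B_{b_1},[B_{b_2},\dots,[B_{b_n},\alpha_k]\dots]]=(-k)^n\alpha_j+(\text{terms of index}\le j-r).
\]
\end{lem}

\begin{proof}
Call the left side $Z$. We first find its shape. Say that a series $\sum_pY_p$ has \emph{type} $(c,\ell)$ if each $Y_p$ is a linear combination of the coefficients of $z^{\ell-p},z^{\ell-p-2},z^{\ell-p-4},\dots$ in $\cE_{pr+c}(z)$. Then $\alpha_k$ has type $(k,0)$. Since $\cS$ is even, $B_b$ has type $(b,1)$. Since $\varsigma$ is odd, \eqref{eq:comm} shows that a commutator of types $(c,\ell)$ and $(c',\ell')$ has type $(c+c',\ell+\ell'-1)$. Hence $Z$ has type $(j,0)$. As $|j|<r$, the series $\cE_{pr+j}(z)$ has no pole for $p\ne0$. So there are numbers $\beta,\gamma$ with
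\[
Z=\beta\alpha_j+\gamma L_{j-r}+(\text{terms of index}\le j-2r).
\]

We have $[D,\alpha_k]=-k\alpha_k$, so \eqref{eq:D} gives $[D,Z]=-kZ$. The part of index $j$ of this equation is
\[
r\gamma-j\beta=-k\beta.
\]
By \eqref{eq:B} and \eqref{eq:special}, the part of index $j+b$ of $[B_b,Z]$ is
\[
\frac r{r+b}\,[\alpha_{r+b},\gamma L_{j-r}]+[L_b,\beta\alpha_j]=(r\gamma-j\beta)\,\alpha_{j+b}=-k\beta\,\alpha_{j+b}.
\]
Thus each further commutator multiplies $\beta$ by $-k$. Since $\beta=1$ for $n=0$, the lemma follows.
\end{proof}

We next show that $\cN_{\vec b}$ obeys the same rule. For $I\subseteq\{1,\dots,n\}$, let $\cN_I$ be the operator \eqref{eq:N} of the tuple $(b_i)_{i\in I}$, with $\cN_\emptyset=1$.

\begin{lem}\label{lem:N}
For $k\ne0$,
\begin{equation}\label{eq:rule}
\cN_I\,\alpha_k=\sum_{J\subseteq I}(-k)^{|J|}\,\alpha_{k+b_J}\,\cN_{I\setminus J}.
\end{equation}
\end{lem}

\begin{proof}
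For a Laurent polynomial $f=\sum f_jx^j$, put $\alpha(f)=\sum f_j\alpha_j$ and $L(f)=\sum f_jL_j$. By \eqref{eq:special}, $[L(h),\alpha(f)]=-\alpha(hxf')$. Take commuting variables $\epsilon_i$ with $\epsilon_i^2=0$, and set
\[
\cN=\sum_I\Big(\prod_{i\in I}\epsilon_i\Big)\cN_I,\qquad\sigma=\sum_i\epsilon_ix^{b_i}.
\]
The identities \eqref{eq:rule} are the coefficients of
\begin{equation}\label{eq:coord}
\cN\alpha_k=\alpha(x^ke^{-k\sigma})\,\cN,
\end{equation}
which we prove by induction on $n$. The case $n=0$ is trivial. Let $\widetilde\cN$ and $\tilde\sigma$ be the values at $\epsilon_1=0$. Splitting off the block containing $1$ in \eqref{eq:N} gives
\[
\cN=\big(1+\epsilon_1L(h)\big)\widetilde\cN,\qquad
h=x^{b_1}\sum_{J\subseteq\{2,\dots,n\}}|J|!\prod_{i\in J}\epsilon_ib_ix^{b_i}=\frac{x^{b_1}}{1-x\tilde\sigma'}.
\]
By induction, $\widetilde\cN\alpha_k=\alpha(f)\widetilde\cN$ with $f=x^ke^{-k\tilde\sigma}$. Now $hxf'=kx^{b_1}f$, so
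\[
\big(1+\epsilon_1L(h)\big)\,\alpha(f)=\alpha\big((1-k\epsilon_1x^{b_1})f\big)\,\big(1+\epsilon_1L(h)\big).
\]
Since $(1-k\epsilon_1x^{b_1})f=x^ke^{-k\sigma}$, this proves \eqref{eq:coord}.
\end{proof}

\begin{prop}\label{prop:neg}
Fix $v,v'\in\cF$. For all large $r$,
\[
\langle v'|B_{b_1}\cdots B_{b_n}|v\rangle=\langle v'|\cN_{\vec b}|v\rangle.
\]
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $I=\{1,\dots,n\}$, write $B_J$ for the ordered product of the $B_{b_i}$ with $i\in J$, and put $\Delta=B_I-\cN_I$. Moving $\alpha_k$ to the left gives
\[
B_I\,\alpha_k=\sum_{J=\{i_1<\dots<i_l\}\subseteq I}[B_{b_{i_1}},\dots,[B_{b_{i_l}},\alpha_k]\dots]\;B_{I\setminus J}.
\]
By Lemma \ref{lem:ad} and (W2), the nested commutator acts on $\langle v'|$ as $(-k)^{|J|}\alpha_{k+b_J}$ once $r$ is large. Subtract \eqref{eq:rule}. The terms with $J\ne\emptyset$ cancel by the induction hypothesis. Hence, for any fixed $v,v'$ and $k\neq0$,
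\[
\langle v'|\Delta\alpha_k|v\rangle=\langle v'|\alpha_k\Delta|v\rangle\qquad\text{for all large $r$}.
\]

By (W1), it suffices to show that $\langle X\Delta Y\rangle=0$ for large $r$, where $X$ and $Y$ are fixed monomials in the $\alpha_k$. Finitely many uses of the last identity give
\[
\langle X\Delta Y\rangle=\langle\Delta XY\rangle=\langle XY\Delta\rangle.
\]
If $XY$ has nonzero index, it kills $|\vac\rangle$ or $\langle\vac|$, and we are done. If $XY$ has index zero, the expectation vanishes because every index occurring in $\Delta$ is congruent to $b_I\not\equiv0$ modulo $r$.
\end{proof}

\subsubsection{Cap case}
\begin{proof}[Proof of \eqref{eq:IIcap}]
The space of energy $d$ is finite-dimensional. So Lemma \ref{lem:easy} and Proposition \ref{prop:neg} give, for all large $r$,
\begin{equation}\label{eq:bra}
\langle\vac|\prod_i\sA_{a_i}[0]\prod_jB_{b_j}\prod_i\sA_0[k_i]\;e^{\alpha_r/r}\,\Pi_d
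=\langle\vac|\prod_i\frac{\alpha_{a_i}}{a_i}\;\cN_{\vec b}\,\prod_i\cE_0[k_i].
\end{equation}
By Theorem \ref{thm:J} with $s=1$, the orbifold invariant is the value of this covector on $\Pi_de^{\alpha_{-1}}\vac=\alpha_{-1}^d\vac/d!$. This value does not depend on $r$, so by Theorem \ref{thm:limit} it is the relative invariant.
\end{proof}

\subsubsection{Tube case}
\begin{proof}[Proof of \eqref{eq:IItube}]
Take the adjoint of \eqref{eq:bra} for $(\vec a',\vec b')$, with $s$ in place of $r$ and with no interior insertions. It shows that, for large $s$, the vector formed by $\Pi_d$ and the factors to its right in Theorem \ref{thm:J} is
\[
\cN_{\vec b'}^*\prod_i\frac{\alpha_{-a_i'}}{a_i'}\,\vac.
\]
Pairing this vector with \eqref{eq:bra} gives the right side of \eqref{eq:IItube}, which depends on neither $r$ nor $s$. Theorem \ref{thm:limit} completes the proof.
\end{proof}

\begin{rmk}
Equation \eqref{eq:coord} explains the coefficients in \eqref{eq:N}. Taken together, the negative contact orders act on the bosons by the change of coordinate $x\mapsto xe^{-\sigma(x)}$.
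\end{rmk}

\section{Example}\label{sec:ex}
Let $a>0$ and $b_1,\dots,b_n<0$, with $d=a+\sum_ib_i>0$, and let $I=\{1,\dots,n\}$. By \eqref{eq:IItube} and by \eqref{eq:rule} with $k=-d$,
\[
\langle a,\vec b\,|\,\emptyset\,|\,d\rangle^\bullet=\frac1{ad}\,\langle\alpha_a\,\cN_I\,\alpha_{-d}\rangle
=\frac1{ad}\sum_{J\subseteq I}d^{|J|}\,\langle\alpha_a\,\alpha_{-d+b_J}\,\cN_{I\setminus J}\rangle.
\]
The covector $\langle\vac|\alpha_a\alpha_{-d+b_J}$ vanishes unless $d-b_J=a$, that is, unless $J=I$. Therefore
\[
\langle a,\vec b\,|\,\emptyset\,|\,d\rangle^\bullet=d^{\,n-1}.
\]
These are the genus zero invariants computed by WDVV in \cite[Appendix B]{UW}. There they are an input to the operator formula, and here they follow from it.

\end{document}
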